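\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inte}{\mathrm{int}\,}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}
\begin{center}
{\bf \LARGE Period three forces exponentially many symmetric periodic orbits
for reversible polynomial maps of the plane}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that one periodic point of period at least three on the symmetry line
of a reversible polynomial map of H\'enon type forces exponentially many. We
also prove that an area-preserving map of H\'enon type, reversible or not, has
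positive entropy if and only if its second iterate has a fixed point of positive
index. Both results hold in all degrees and for all parameter values. In
particular, chaos in this class can be decided by a finite algebraic computation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives necessary and sufficient conditions for a reversible polynomial
map of the plane to have infinitely many symmetric periodic orbits, and for an
area-preserving one to be chaotic. We begin by fixing the class of maps.

\begin{definition}
A polynomial automorphism $f$ of $\R^2$ is of \emph{H\'enon type} if it is
conjugate, by a polynomial automorphism, to a nonempty composition of maps
\begin{equation}\label{eq:henon}
(x,y)\mapsto (y,P_j(y)-\delta_jx),\qquad \deg P_j\geq2,\quad\delta_j\neq0 .
\end{equation}
Its degree is $d=\prod\deg P_j$. We write $K$ for the compact set of points with
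bounded orbit and $h(f)$ for the topological entropy of $f$ on $K$.
\end{definition}

Every other polynomial automorphism is conjugate to an affine or a triangular
map and has simple dynamics \cite{FM}.

\begin{definition}
A \emph{reflection} is a map $S$ polynomially conjugate to $(x,y)\mapsto(x,-y)$.
It \emph{reverses} $f$ if $S\circ f\circ S=f^{-1}$. The curve $L=\Fix(S)$ is then
called a \emph{symmetry line} of $f$.
\end{definition}

A reversible polynomial automorphism has Jacobian $\pm1$, so it preserves area.
If $z$ and $f^n(z)$ both lie on $L$, then $f^{2n}(z)=z$ and the orbit of $z$ is
symmetric. This is the basis of DeVogelaere's method \cite{DV}. To get infinitely
many such orbits, Devaney \cite{D1} used a transverse symmetric homoclinic point.
Wilczak and Zgliczy\'nski \cite{WZ} replaced it by finitely many covering
relations, which a computer can check. Both are sufficient conditions, to be
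verified for the map at hand. They do not say which maps satisfy them.

Results for all values of a parameter are known for particular families, such as
the quadratic area-preserving H\'enon map \cite{D2} and the standard map
\cite{O}. Kang \cite{Kang} obtained infinitely many symmetric periodic points
for area-preserving reversible maps of the disc and the annulus, without
exponential growth. On closed surfaces positive entropy is known for generic
area-preserving maps \cite{LS}. We know of no earlier criterion that is both
necessary and sufficient for polynomial maps of arbitrary degree. We prove two.

\begin{theorem}\label{thm:sym}
Let $f$ be of H\'enon type and let $L$ be a symmetry line of $f$. Assume that $L$
contains either a periodic point of minimal period at least three, or a fixed
point of $f^2$ of positive index. Then there is an integer $a\geq1$ such that
\[
\#\big(L\cap\Fix(f^{an})\big)\geq2^n\qquad\text{for all }n\geq1 .
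\]
Thus $L$ contains either at most $d^2$ periodic points or exponentially many.
\end{theorem}

\begin{theorem}\label{thm:ent}
Let $f$ be of H\'enon type, with Jacobian $\pm1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $h(f)>0$;
\item[(b)] $f$ has infinitely many periodic points;
\item[(c)] $f$ has a periodic point of minimal period at least three;
\item[(d)] $f^2$ has a fixed point of positive index.
\end{enumerate}
If they fail, then $K$ is countable, and the $f^2$-orbit of each point of $K$
converges to a fixed point of $f^2$ in each direction of time.
\end{theorem}

All points here are real, and degenerate fixed points are allowed. Condition (d)
involves at most $d^2$ points, so the boundary of chaos is semialgebraic and no
period-doubling cascade precedes it. Compare the strongly dissipative case, where
zero entropy maps can be infinitely renormalizable \cite{CPT}. For the maps
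$(x,y)\mapsto(-y+P(x),x)$, the planar members of the class considered in
\cite{WZ}, the two theorems reduce to a sign condition on one polynomial in one
variable (Theorem~\ref{thm:family}).

Here is an outline of the method. We first show that the boundary of an island
of bounded orbits always rotates by an irrational angle. The argument follows
Mather \cite{Ma}: a rational angle would produce a saddle connection. His theorem
was refined for nondegenerate fixed points in \cite{OC} and applied to certain
degenerate ones in \cite{AL}. We need it for a domain of infinite area and with
no assumption on the fixed points. Saddle connections are then ruled out by
complex continuation, an idea of Ushiki \cite{U}, which we apply also at
degenerate points. It follows that escaping orbits wind many times around each
island. The symmetry prevents this winding from being undone on the way out. One
such orbit then doubles, under a fixed iterate, the number of arcs of $L$ that
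stretch across $L$. This last step is a stretching argument of the kind used in
\cite{KY}. When there is no symmetry we use a theorem of Le Calvez and Tal
\cite{LT} in its place.

Section~\ref{sec:tools} describes the escaping orbits and the fixed points.
Section~\ref{sec:irr} proves the irrationality theorem. Theorems~\ref{thm:sym}
and~\ref{thm:ent} are proved in Sections~\ref{sec:rev} and~\ref{sec:ent}.
Section~\ref{sec:ex} treats the family mentioned above, and
Section~\ref{sec:alg} explains how the criterion is checked.

\section{Tools: escaping orbits and saddles}
\label{sec:tools}

\textbf{Notation:} From now on $f$ is a composition of maps (\ref{eq:henon}) with
Jacobian $\pm1$. We put $g=f^2$, and $G$ denotes a positive iterate of $g$. Both
preserve area and orientation. The sphere is $S^2=\R^2\cup\{\infty\}$. A set is
\emph{free} if it is disjoint from its image under $G$. When a fixed point $p$ of
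$G$ has been chosen, a tilde denotes a lift to the universal cover of
$\R^2\setminus\{p\}$. On this cover $\theta$ is the polar angle and $T$ is the
deck transformation adding $2\pi$ to $\theta$. The rotation number of a periodic
point $z\neq p$ around $p$ is $\lim\theta(\tilde G^n\tilde z)/2\pi n$, which is
well defined modulo $\Z$.

\subsection{Escaping orbits}

For $R>0$ put
\begin{gather*}
V=\{|x|\leq R,\ |y|\leq R\},\\
V^+=\{|y|>\max(|x|,R)\},\qquad V^-=\{|x|>\max(|y|,R)\}.
\end{gather*}
If $R$ is large, then $f$ maps $\overline{V^+}$ into $V^+$ and at least doubles
$|y|$ there, while $f^{-1}$ maps $\overline{V^-}$ into $V^-$ and at least doubles
$|x|$. This holds in $\R^2$ and in $\C^2$. Hence all bounded orbits, real or
complex, lie in $V$. The map $f^n$ has at most $d^n$ complex fixed points
\cite{FM}. The set $W=\R^2\setminus V^-$ is forward invariant, and each compact
set is eventually mapped into it.

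Let $K^+$ and $K^-$ be the sets of real points with bounded forward and bounded
backward orbit. The real set $V^+$ has two components. The map $g$, being a
square, either preserves both or sends both into one of them. We call a component
$E$ with $g(E)\subset E$ an \emph{exit}, and $U=\bigcup_{n\geq0}g^{-n}(E)$ its
\emph{basin}. Each basin is an increasing union of open discs, and the basins are
the components of $\R^2\setminus K^+$. \emph{Entrances} $I\subset V^-$ and their
basins are defined in the same way from $g^{-1}$.

\begin{lemma}\label{lem:esc}
\begin{enumerate}
\item Points escaping in both directions of time are dense in $\R^2\setminus K$,
and $\inte K^+=\inte K$.
\item If $Y$ is a component of $K$, then $\R^2\setminus Y$ is connected and
$\partial Y\subset\partial K$.
\item The indices of the fixed points of $g$ in $\R^2$ add up to $0$ or $-1$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} 1. The compact set $A=K^+\cap V$ satisfies $f(A)\subset A$ and
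$\bigcap f^n(A)=K$. So $A\setminus K$ has zero area. As $K^+=\bigcup f^{-n}(A)$,
the set $K^+\setminus K$ has zero area, and likewise $K^-\setminus K$. Since $K$
is closed, both claims follow.

2. All iterates of a bounded component of $\R^2\setminus Y$ have their boundary
in $V$, so they lie in $V$. Such a component would be contained in $K$, and hence
in $Y$. The second claim holds because a disc in $K$ that meets $Y$ lies in $Y$.

3. Write $g=(g_1,g_2)$. On the horizontal sides of $V$ we have $|g_2|>R$. If
$g_2=y$ at a point of a vertical side, then $|g_1|<R$, because the image of this
point is not in $\overline{V^-}$. So on $\partial V$ the field $g-\Id$ is
homotopic to $(-x,g_2-y)$. This field has degree $-1$ if there are two exits and
$0$ if there is one. \qed

\subsection{Saddles and their branches}

\begin{definition}\label{def:saddle}
A fixed point $q$ of $G$ is a \emph{saddle} if there are finitely many arcs
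issuing from $q$, analytic and disjoint away from $q$, each called stable or
unstable, with the following properties.
\begin{description}
\item[S1.] The distance to $q$ is monotone along each arc. The map $G$ sends each
stable arc into itself and attracts it to $q$, and $G^{-1}$ does the same for the
unstable arcs.
\item[S2.] If the forward (backward) orbit of a point stays in a small disc
around $q$, then the point lies on a stable (unstable) arc.
\item[S3.] Call the union of all iterates of an arc, with $q$ removed, a
\emph{branch}. Each stable (unstable) branch lies in the image of an injective
holomorphic map $\psi:\C\to\C^2$, all points of which tend to $q$ in forward
(backward) time.
\end{description}
\end{definition}

We shall use the following theorem of Sim\'o \cite{Si}. A fixed point of an
analytic area-preserving map with both eigenvalues equal to $1$ is Lyapunov stable
if the generating function, with the part generating the identity removed, has a
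strict extremum there. For an isolated fixed point this hypothesis says exactly
that the index is $1$. Indeed, $G-\Id$ is the rotated gradient of that function,
and the gradient of an analytic function at an isolated critical point has index
$1-k/2$, where $k$ is the number of half-branches of the critical level.

\begin{lemma}\label{lem:local}
Let $q\in\R^2$ be a fixed point of $G$ whose eigenvalues are real and positive.
Then either $q$ has index $1$ and lies in $\inte K$, or $q$ is a saddle and has
index at most $0$.
\end{lemma}

Sector decompositions at degenerate fixed points go back to \cite{DRR}, and the
holomorphic curves in S3 are the parabolic curves of \cite{Ha}. We give a direct
proof of the form that we need.

\medskip\noindent
\textbf{Proof:} For a hyperbolic point this is the stable manifold theorem in
$\R^2$ and $\C^2$. So let $q=0$ and let both eigenvalues be $1$.

\emph{Step 1: an approximate Hamiltonian.} Formally, $G$ is the time-one map of a
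Hamiltonian field $\hat X$ with nilpotent linear part, and $G-\Id=A\hat X$ for a
matrix $A$ of power series with $A(0)$ unipotent. The complex fixed point is
isolated, so the components of $\hat X$ generate an ideal of finite codimension.
By finite determinacy, a formal change of variables turns the Hamiltonian into a
polynomial $H$ with an isolated complex critical point. Truncating this change we
get, for each $M$, analytic coordinates in which the area form is
$e\,dx\wedge dy$ and
\begin{equation}\label{eq:approx}
G(z)=\varphi^1(z)+O(|z|^M),
\end{equation}
where $\varphi^t$ is the flow of $X=e^{-1}(H_y,-H_x)$. The exponents that appear
below depend only on $H$, and $M$ is chosen last.

We have $|X(z)|\geq c|z|^\nu$ for some $c,\nu>0$. Hence $G$ has the same index as
$X$, namely $1-k/2$, where $k$ is the number of real half-branches of $\{H=0\}$.
If $k=0$, then $q$ is stable by Sim\'o's theorem, and $q\in\inte K$ by
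Lemma~\ref{lem:esc}. Assume from now on that $k>0$. Then the index is at most $0$
and $H$ takes both signs near $0$.

\emph{Step 2: orbits that stay near $0$ approach $\{H=0\}$.} Join $z$ to $G(z)$
by the path $\varphi^t(z)+t(G(z)-\varphi^1(z))$, $0\leq t\leq1$. A forward orbit
that stays near $0$ then becomes a piecewise smooth curve with
$\dot z=X(z)+O(|z|^M)$.

Choose four directions at angles of $45^\circ$, none tangent to $\{H=0\}$ at $0$.
Take the half-branches of the algebraic curves on which $X$ is parallel to one of
them. Add one algebraic half-branch in $\{H>0\}$ and one in $\{H<0\}$. These
finitely many curves cut a small disc into wedges. Along each of them $H$ is a
nonzero Puiseux series in the arclength $\sigma$. So $dH/d\sigma$ has the sign of
$H$, and its modulus is at least a power of $|z|$. The normal component of $X$ is
$-e^{-1}dH/d\sigma$. Thus, for large $M$, the curve $z(t)$ can cross each
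half-branch in one sense only, clockwise or counterclockwise according to the
sign of $H$. Both senses occur, so $z(t)$ eventually stays in one wedge.

In this wedge the direction of $X$ varies by at most $45^\circ$. Hence there is a
linear form $\lambda$ of norm one with $\lambda(\dot z)\geq|\dot z|/2$. So the
curve has finite length and converges to a zero of $X$, which is $0$. Its length
after time $t$ is at most $2|z(t)|$. Since $|dH/dt|\leq C|z|^M|\dot z|$, we obtain
\begin{equation}\label{eq:flat}
|H(z(t))|\leq C|z(t)|^{M+1}.
\end{equation}

\emph{Step 3: coordinates along a half-branch.} We may assume that no half-branch
of $\{H=0\}$ is tangent to the $y$-axis. Write one of them as $x=\pm s^m$,
$y=\phi(s)$, $s>0$, with $\phi$ analytic. Let $b$ be the order of $H_y$ along it.
For an integer $l>b$, introduce $w$ by $y=\phi(s)+s^lw$. We take $l$ so large
that the real horns $\{s>0,\ |w|\leq1\}$ of different half-branches are disjoint
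near $0$. By (\ref{eq:flat}) and the \L ojasiewicz inequality, for large $M$ the
curve of Step 2 eventually stays in one horn.

For complex $(s,w)$ with $s$ small and $|w|\leq2$ we have
$H=s^{b+l}w(h_0+O(s))$ with $h_0\neq0$, and the area form is
$\pm me\,s^{m-1+l}ds\wedge dw$. So $X$ takes the form
\[
\dot s=-cs^{r+1}(1+O(s)),\qquad \dot w=c(b+l)s^rw(1+O(s)),
\]
where $r=b-m$ and $c\neq0$ is real. We have $r\geq1$, because $X(0)=0$ and the
linear part of $X$ is nilpotent. By (\ref{eq:approx}), for large $M$ the map $G$
is given by
\[
s_1=s-cs^{r+1}+O(s^{r+2}),\qquad w_1=\big(1+c(b+l)s^r\big)w+O(s^{r+1}).
\]
If $c<0$, no forward orbit tends to $0$ inside the horn, and we apply what
follows to $G^{-1}$. Let $c>0$ and put $t=1/(rcs^r)$. Then
\begin{equation}\label{eq:tw}
t_1=t+1+O(|t|^{-\delta}),\qquad w_1=(1+\alpha/t)w+O(|t|^{-1-\delta}),
\end{equation}
with $\delta=1/r$ and $\alpha=(b+l)/r>0$.

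\emph{Step 4: the invariant curve.} Let $Q=\{|\arg(t-t_*)|<\beta\}$. Here $\beta$
is small, so that $t\mapsto x$ is injective on $Q$, and $t_*>0$ is large, so that
$t_1\in Q$ whenever $t\in Q$ and $|w|\leq1$. We claim that for each $t\in Q$
there is exactly one $w=\chi(t)$ whose forward orbit stays in
$Q\times\{|w|\leq1\}$.

Put $\chi_0=0$. Given a holomorphic $\chi_n$ on $Q$ with $|\chi_n|\leq1$,
Rouch\'e's theorem and (\ref{eq:tw}) show that the equation $w_1=\chi_n(t_1)$ has
exactly one solution $w=\chi_{n+1}(t)$ in the unit disc. It is holomorphic in
$t$. Any locally uniform limit $\chi$ of a subsequence of $(\chi_n)$ has the
required property.

For uniqueness, let $\Delta t,\Delta w$ be the differences between two such
orbits, and suppose that $|\Delta t|\leq\varepsilon|t||\Delta w|$ with
$\varepsilon$ small and fixed. Cauchy's estimates for (\ref{eq:tw}) give, if
$t_*$ is large,
\[
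|\Delta w_1|\geq\Big(1+\frac{\alpha}{2|t|}\Big)|\Delta w|,\qquad
|\Delta t_1|\leq\big(1+O(|t|^{-1-\delta})\big)|\Delta t|
+O(|t|^{-\delta})|\Delta w| .
\]
These imply $|\Delta t_1|\leq\varepsilon|t_1||\Delta w_1|$. So if initially
$\Delta t=0$ and $\Delta w\neq0$, the first inequality holds at every step. As
$\sum1/|t_n|=\infty$, the difference $\Delta w$ is unbounded, a contradiction.

By uniqueness, the graph $\Gamma$ of $\chi$ is forward invariant and $\chi$ is
real on the real axis. The real part of $\Gamma$ is our stable arc. Property S1
is clear, and S2 follows from Steps 2 and 3.

For S3, note that $\mathcal W=\bigcup G^{-n}(\Gamma)$ is an increasing union of
discs, so it is isomorphic to the disc or to $\C$. On $\Gamma$ the map $G$ reads
$\Theta(t)=t+1+O(|t|^{-\delta})$. Along the real axis
$\Theta'=1+O(t^{-1-\delta})$, so $(\Theta^n)'(t)$ is bounded for a fixed real
$t\in Q$. But $Q$ contains a disc around $\Theta^n(t)$ with radius proportional
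to $n$. Pulling it back by $G^n$ gives holomorphic discs in $\mathcal W$ with a
common centre and unbounded derivative there. By the Schwarz lemma,
$\mathcal W\cong\C$. \qed

\begin{lemma}\label{lem:ushiki}
A stable branch of a saddle and an unstable branch of a saddle have at most
countably many points in common.
\end{lemma}
\textbf{Proof:} Let $\psi^s,\psi^u$ be the maps from S3. Both coordinate
projections are injective on the closed analytic set
$Z=\{(a,b)\in\C^2:\psi^u(a)=\psi^s(b)\}$. If $Z$ is uncountable, it has a
component of dimension one. This component is the graph of an injective
holomorphic function $\kappa$ on a domain $O\subset\C$. Since the graph is
closed, $\kappa(a)\to\infty$ as $a$ tends to a finite boundary point of $O$.

Extend $1/\kappa$ by zero outside $O$. Away from the possible zero of $\kappa$,
the extension is continuous, and it is holomorphic where it does not vanish. By
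Rad\'o's theorem it is holomorphic, so $O$ is dense in $\C$. Every point of
$\psi^u(O)$ has a bounded orbit and therefore lies in the complex bidisc $V$.
Thus $\psi^u$ is bounded, hence constant, which is absurd. \qed

\section{The irrationality theorem}
\label{sec:irr}

Let $Y$ be a component of $K$ that is not a point, and assume $G(Y)=Y$. By
Lemma~\ref{lem:esc}, $\Omega=S^2\setminus Y$ is an open disc. We recall some facts
about its prime ends \cite{Po}. They form a circle $\mathcal C$, which
compactifies $\Omega$ to a closed disc, and $G$ extends to a homeomorphism of this
disc. The principal points of a prime end $\mathfrak e$ form a continuum in
$\partial Y$. For each principal point $q$, the prime end is defined by a chain of
crosscuts lying on circles that shrink to their common centre $q$. If $q$ is the
only principal point, then $\mathfrak e$ is \emph{accessible at} $q$: some arc in
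$\Omega$ tends to $\mathfrak e$ in the compactification and to $q$ in the plane.

\begin{theorem}\label{thm:irr}
The rotation number of $G$ on $\mathcal C$ is irrational.
\end{theorem}
\textbf{Proof:} Suppose not. After replacing $G$ by an iterate, there is a fixed
prime end. We use the following lemma, whose proof comes after the present one.

\begin{lemma}\label{lem:end}
A fixed prime end $\mathfrak e$ is accessible at a saddle $q$. On each side of
$\mathfrak e$ there is an adjacent interval of prime ends that are accessible,
bijectively, at the points of an initial arc of a branch of $q$.
\end{lemma}

On these intervals $G$ acts as it does on the branches, so fixed prime ends are
isolated. Take an interval of $\mathcal C$ between two consecutive ones, which
may coincide. Its points tend to one endpoint in forward time and to the other in
backward time. By the lemma, each of them is accessible at a point that lies on a
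stable branch and on an unstable branch. These points fill an arc, which
contradicts Lemma~\ref{lem:ushiki}. \qed

\noindent\textbf{Proof of Lemma~\ref{lem:end}:} A crosscut $\gamma\subset\R^2$ of
$\Omega$ cuts off a bounded open piece $\Omega_\gamma$. The pieces cut off by two
disjoint crosscuts are either disjoint, or nested with different areas. We say
that $\gamma$ \emph{encloses} $\mathfrak e$ if $\Omega_\gamma$ contains the trace
on $\Omega$ of a neighbourhood of $\mathfrak e$. In that case $\Omega_\gamma$ and
$G^k(\Omega_\gamma)$ intersect and have the same area. Hence
\begin{equation}\label{eq:area}
\gamma\text{ encloses }\mathfrak e\quad\Longrightarrow\quad
G^k(\gamma)\cap\gamma\neq\emptyset\ \text{ for all }k\geq1 .
\end{equation}

\emph{Step 1: the principal point is a saddle.} By (\ref{eq:area}), every
principal point of $\mathfrak e$ is fixed. Since $\Fix(G)$ is finite, there is
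just one, say $q$. Let $\eta\subset\Omega$ be an arc from $\infty$ that tends to
$\mathfrak e$ and to $q$. Let $(\gamma_n)$ be a chain for $\mathfrak e$ on circles
centred at $q$.

Lift the simply connected set $\Omega_{\gamma_1}$ to the universal cover of
$\R^2\setminus\{q\}$. Choose the lift $\tilde G$ that maps
$\tilde\Omega_{\gamma_n}$ into $\tilde\Omega_{\gamma_1}$ for large $n$. For fixed
$k$ and large $n$, the set $\tilde G^k(\tilde\gamma_n)$ lies in
$\tilde\Omega_{\gamma_1}$, so it meets $\tilde\gamma_n$ by (\ref{eq:area}). The
angle varies by at most $2\pi$ on $\tilde\gamma_n$. Letting $n\to\infty$, we see
that for every $k$ the corresponding lift of $DG(q)^k$ turns some direction by at
most $2\pi$. So $DG(q)$ has rotation number zero on the circle of directions, and
its eigenvalues are positive. As $q\in\partial Y\subset\partial K$, it is a saddle
by Lemma~\ref{lem:local}.

\emph{Step 2: a branch of $q$ that meets $Y$ lies in $Y$.} Suppose that a branch
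$B$, say a stable one, meets both $Y$ and $\Omega$. The map $G$ acts on $B$ as a
translation. So a component $\gamma$ of $B\setminus Y$ is a crosscut, and the
crosscuts $G^n(\gamma)$, $n\geq0$, are pairwise disjoint and stay in a bounded
set. Their pieces have equal positive area. They are therefore pairwise disjoint,
and they also stay in a bounded set. This is impossible.

\emph{Step 3: sectors.} The arcs of Definition~\ref{def:saddle} cut a small disc
around $q$ into closed sectors, each of which is preserved by $G$ near $q$. Call
a sector $\Sigma$ \emph{occupied} if its interior contains points $x_n\in Y$ with
$x_n\to q$.

Fix a much smaller disc $D$ around $q$. By S2, the orbit of $x_n$ leaves $D$ in
both directions of time. Let $x_n^-$ and $x_n^+$ be the first and the last point
of its passage through $D$. Along a subsequence they converge to points
$b^-,b^+\in Y\cap\Sigma$ different from $q$. The forward orbit of $b^-$ and the
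backward orbit of $b^+$ stay in $D$. So one side of $\Sigma$ is stable and
contains $b^-$, and the other is unstable and contains $b^+$. By Step 2, both
sides of an occupied sector lie in $Y$.

Since $q$ is not isolated in $Y$, at least one branch lies in $Y$. The arcs
contained in $Y$ cut the disc into \emph{fans}, each a union of consecutive
sectors. The tail of $\eta$ lies in one fan.

\emph{Step 4: no sector of this fan is occupied.} If the fan has more than one
sector, then each has a side that is not in $Y$, and Step 3 applies. So suppose
that the fan is a single occupied sector $\Sigma$. Fix a large $n$ and put
$x=x_n$. Join $b^\pm$ to $x_n^\pm$ by a short arc $\sigma^\pm$ in
$\Sigma\setminus\{q\}$. These arcs are free, since $b^\pm$ are not fixed. Let
$\tau^\pm$ be the iterate of $\sigma^\pm$ that carries $x_n^\pm$ to $x$. Then
$\tau^-$ is a free arc from the stable side of $\Sigma$ to $x$, and $\tau^+$ is a
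free arc from $x$ to the unstable side. All their endpoints are in $Y$.

The arcs $\tau^\pm$ may leave $\Sigma$. However, the endpoints of $\sigma^\pm$
remain in $\Sigma\cap D$ during the iteration. Using the lift of $G$ that
preserves a lift of $\Sigma$ near $q$, we see that the path $\tau^-\tau^+$ is
homotopic in $\R^2\setminus\{q\}$, with fixed endpoints, to a path in $\Sigma$.
Close it up along the two sides of $\Sigma$, through $q$. The resulting loop has
winding number $\pm1$ around all interior points of $\Sigma$ close enough to $q$.
Hence $\eta$ has nonzero intersection number with this loop.

Now $\eta$ avoids $Y$, so it meets the loop only in finitely many components of
$\tau^\pm\setminus Y$. These are crosscuts, and one of them, $\gamma$, must
separate the tail of $\eta$ from $\infty$. Since $q\notin\overline\gamma$, the
crosscut $\gamma$ is disjoint from $\Omega_{\gamma_j}$ for large $j$, so it
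encloses $\mathfrak e$. But $\gamma$ is free, which contradicts (\ref{eq:area}).

Thus the part of the open fan inside a small circle around $q$ lies in $\Omega$.
It is the piece cut off by an arc of this circle, and the rest of its boundary
consists of two initial arcs of branches, possibly the two sides of the same one.
It contains the tail of $\eta$. The lemma follows. \qed

\section{Reversing symmetry and winding}
\label{sec:rev}

Let $p$ be a fixed point of $G$, and let $E$ be an exit with basin $U$. Denote the
lifts of $E$ by $E_j=T^jE_0$, and the lifts of $U$ by $U_j\supset E_j$. The sets
$U_j$ are pairwise disjoint. In this section $\tilde G$ is the lift of $G$ that
preserves each of them, unless stated otherwise.

\begin{definition}
The basin $U$ \emph{winds around} $p$ if $\theta$ is unbounded on $U_0$.
\end{definition}

\begin{lemma}\label{lem:wind}
Let $Y$ be the component of $K$ containing $p$. The basin of some exit winds
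around $p$ in each of the following cases:
\begin{enumerate}
\item $Y\neq\{p\}$;
\item $Y=\{p\}$ and $DG(p)$ has no positive eigenvalue;
\item some periodic point $z\in\partial K$, $z\neq p$, has a non-integer rotation
number around $p$.
\end{enumerate}
\end{lemma}
\textbf{Proof:} By Lemma~\ref{lem:esc}, each point of $\partial K$ is in the
closure of the basin of some exit. Choose $U$ so that its closure contains a point
of $\partial Y$, the point $p$, or the point $z$, respectively. Suppose that
$\theta$ is bounded on $U_0$.

In case 1, the preimage of $\R^2\setminus Y$ is the universal cover of this
annulus. Take a point of $Y$ farthest from $p$, and the radial ray from it to
$\infty$. The lifts of this ray cut the cover into fundamental domains, and $U_0$
meets only finitely many of them. So the closure of $U_0$ meets the lifted circle
of prime ends in a nonempty compact $\tilde G$-invariant set. Hence there is a
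fixed prime end, contrary to Theorem~\ref{thm:irr}.

In cases 2 and 3, the functions $\theta\circ\tilde G^n-\theta$ are bounded on
$\bigcup U_j$, uniformly in $n$. By continuity, the rotation number of $DG(p)$ on
the circle of directions, or that of $z$, is zero. This contradicts the
hypothesis. \qed

In the rest of the section, $S$ is a reflection reversing $f$ and $L=\Fix(S)$. It
also reverses $g$ and $G$. The next theorem is the place where the periodic
orbits are produced.

\begin{theorem}\label{thm:double}
Let $p\in L\cap\Fix(G)$, and assume that the basin $U$ of an exit winds around
$p$. Then there are $c>0$ and $m\geq1$ such that
$\#(L\cap G^{-n}(L))\geq c\,2^{n/m}$ for all large $n$.
\end{theorem}
\textbf{Proof:} \emph{Step 1: an orbit with large total winding.} The set
$U'=S(U)$ is a component of $\R^2\setminus K^-$, so it is the basin of an entrance
$I$. Number the lifts $I_j\subset U'_j$ so that, near infinity, $I_j$ lies between
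$E_j$ and $E_{j+1}$.

Let $\ell$ be a component of $L\setminus\{p\}$ and $\tilde\ell$ a lift of it. As
$L$ is algebraic, $\theta$ is bounded on $\tilde\ell$. Let $\tilde S$ be the lift
of $S$ that fixes $\tilde\ell$ pointwise. Then $\tilde ST=T^{-1}\tilde S$, so
$\tilde S(U_j)=U'_{i-j}$ for some integer $i$. The square of $\tilde G\tilde S$ is
a deck transformation that both commutes with $\tilde G\tilde S$ and is inverted
by it, so it is the identity. Hence $\tilde S$ reverses $\tilde G$, and $\tilde G$
preserves each $U'_j$.

The set $U_0$ is connected and $\theta$ is unbounded on it, so it meets infinitely
many translates of $\tilde\ell$. Equivalently,
\begin{equation}\label{eq:many}
\tilde\ell\cap U_j\neq\emptyset\qquad\text{for infinitely many }j .
\end{equation}
A point of $\tilde\ell\cap U_j$ is fixed by $\tilde S$, so it also lies in
$U'_{i-j}$. Translating, we find that $U'_0$ meets $U_j$ for arbitrarily large
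$|j|$. After reversing the sense of $\theta$ if necessary, we may fix $j\geq2$ and
a point $z\in U'_0\cap U_j$. Replacing $z$ by an iterate, we may assume that
$z\in E_j\cap\tilde G^{m_1}(I_0)$ for some $m_1\geq1$.

\emph{Step 2: two barriers.} The open set $\tilde G^{m_1}(I_0)$ is connected and
contains $I_0$. So there is a proper path $\Phi$ in the cover that comes from
infinity along a horizontal ray in $I_0$, continues inside $\tilde G^{m_1}(I_0)$
up to $z$, and leaves along a vertical ray in $E_j$.

Some arc of $L$ joins $p$ to a point of $U'$. For large $m_0$, its image under
$G^{-m_0}$ joins $p$ to a point of $I$. Prolonging it by a horizontal ray in $I$,
we get a path $\Psi\subset G^{-m_0}(L)\cup I$ from $p$ to $\infty$.

Choose a square $V'\supset V$, centred at the origin, outside which $\Psi$ and
the projection of $\Phi$ consist only of these rays. Choose $m\geq m_1$ with
$G^m(E)\cap V'=\emptyset$.

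\emph{Step 3: doubling.} Recall that $W=\R^2\setminus V^-$ is forward invariant.
Call a path a \emph{crossing} if it lies over $W$ and joins $E_a$ to $E_b$ for
some $a<b$. Let $\beta$ be a crossing and put $\beta'=\tilde G^m(\beta)$. Then
$\beta'$ is a crossing from $E_a$ to $E_b$ whose endpoints lie over the complement
of $V'$. We claim that
\begin{enumerate}
\item[(i)] the projection of $\beta'$ meets $G^{-m_0}(L)$;
\item[(ii)] $\beta'$ is the concatenation of two crossings.
\end{enumerate}

For (i), close the projection of $\beta'$ by a path in $E\setminus V'$. The loop
winds $b-a\neq0$ times around $p$, so it meets $\Psi$. The closing path avoids
$\Psi$, and the projection of $\beta'$ avoids $I$. This gives (i).

For (ii), consider $\Phi'=T^{b-1}\Phi$, which runs from $I_{b-1}$ to $E_{b-1+j}$.
Since $a\leq b-1$ and $b<b-1+j$, the endpoints of $\beta'$ can be joined, over the
complement of $V'$, by a path that crosses $\Phi'$ exactly once. A loop has
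intersection number zero with a proper path in the plane. So $\beta'$ meets
$\Phi'$. But $\beta'$ lies over $G^m(W)\subset G^{m_1}(W)$, which is disjoint from
$G^{m_1}(I)$. Hence $\beta'$ meets the final ray of $\Phi'$, and so it visits
$E_{b-1+j}$. This set is different from $E_a$ and $E_b$, which proves (ii).

\emph{Step 4: counting.} By (\ref{eq:many}), some compact arc
$\beta_0\subset\tilde\ell$ joins two different sets $U_a,U_b$. Then
$\tilde G^k(\beta_0)$ is a crossing for all $k\geq k_0$. By (ii) and induction,
$\beta_0$ splits into $2^\nu$ arcs whose images under $\tilde G^{k+\nu m}$ are
crossings. By (i), each of these arcs contains a point whose projection lies in
$L\cap G^{-n}(L)$, where $n=k+(\nu+1)m+m_0$. Such a point is periodic, whereas the
endpoints of the arcs escape. So the $2^\nu$ points are distinct. Since
$\tilde\ell$ projects injectively, the theorem follows. \qed

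It remains to find a centre around which a symmetric orbit of higher period turns.

\begin{lemma}\label{lem:link}
Let $z\in L$ be periodic, with $g(z)\neq z$. Then there is a point
$p\in L\cap\Fix(g)$ around which $z$ has a non-integer rotation number under $g$.
\end{lemma}
\textbf{Proof:} We start with a remark. Let $\sigma_0,\sigma_1$ be topological
reflections of a plane with disjoint axes $J_0,J_1$. Let $\Pi_0,\Pi_1$ be the
disjoint closed half-planes bounded by them. Then $\sigma_1\sigma_0$ maps
$J_0\cup\Pi_1$ into $\Pi_1$, so it has no periodic point on $J_0$.

The map $S_1=gS=fSf^{-1}$ is a reflection, and its axis $L_1$ satisfies
$L\cap L_1=L\cap\Fix(g)$. This set is finite. It is nonempty, by the remark
applied to $S$ and $S_1$. Let $J$ be the component of $L\setminus L_1$ containing
$z$, and let $p_1\neq p_2$ be its endpoints in $S^2$. One of them may be $\infty$.

Pass to the universal cover of the annulus $S^2\setminus\{p_1,p_2\}$. Both $S$ and
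$S_1$ act on this annulus as reflections fixing its ends, so all their lifts are
topological reflections. Let $\sigma_0$ be the lift of $S$ whose axis is a given
lift $J_0$ of $J$. Let $\hat g$ be any lift of $g$. Then $\sigma_1=\hat g\sigma_0$
lifts $S_1$, and its axis is disjoint from $J_0$. By the remark, the lift of $z$
on $J_0$ is not periodic under $\hat g$. As $\hat g$ was arbitrary, the rotation
number of $z$ in the annulus is not an integer.

Modulo $\Z$ and up to sign, this number is the difference of the rotation numbers
of $z$ around $p_1$ and around $p_2$, the one around $\infty$ being counted as
zero. So one of the finite endpoints has the required property. \qed

\noindent\textbf{Proof of Theorem~\ref{thm:sym}:} Let $z\in L$ be the given
periodic point. We find a point $p\in L$, fixed by an iterate $G$ of $g$, around
which the basin of an exit winds.

If the component of $z$ in $K$ is not a point, take $p=z$ and use case 1 of
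Lemma~\ref{lem:wind}. Otherwise $z\in\partial K$. If $g(z)=z$ and the index is
positive, then $Dg(z)$ has no positive eigenvalue, by Lemma~\ref{lem:local}, and
case 2 applies with $p=z$. If $g(z)\neq z$, take $p$ from Lemma~\ref{lem:link} and
use case 3 with $G=g$.

Every point of $L\cap G^{-n}(L)$ is fixed by $G^{2n}$. So
Theorem~\ref{thm:double} gives the required bound, with $a$ sufficiently large and
divisible. The last assertion holds because $f^2$ has at most $d^2$ fixed points.
\qed

\section{Entropy of maps without symmetry}
\label{sec:ent}

We use three published results. The first is a special case of
\cite[Theorem B]{LT}.

\begin{theorem}\label{thm:LT}
Let $\varphi$ be an orientation-preserving homeomorphism of the sphere fixing two
points $o,q$. Let $z_1,z_2$ be points whose orbits stay in a compact subset of the
annulus $S^2\setminus\{o,q\}$ and have different rotation numbers for the same
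lift. Assume that for all neighbourhoods $N_1$ of $z_1$ and $N_2$ of $z_2$, some
forward iterate of $N_1$ meets $N_2$ and some forward iterate of $N_2$ meets
$N_1$. Then $\varphi$ has positive topological entropy.
\end{theorem}

The second is the lemma of Brouwer and Franks \cite[Proposition 1.3]{Fr}. If an
orientation-preserving homeomorphism of the plane has finitely many fixed points
and a nonwandering point that is not fixed, then it has a fixed point of positive
index. The third is Katok's theorem \cite{Ka}: a smooth surface diffeomorphism
with positive entropy on a compact invariant set has infinitely many periodic
points.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:ent}:} Katok's theorem gives
(a)$\Rightarrow$(b). The finiteness of $\Fix(g)$ gives (b)$\Rightarrow$(c). The
Brouwer--Franks lemma for $g$ gives (c)$\Rightarrow$(d).

Assume (d). Let $p$ be a fixed point of $g$ of positive index, and let $Y$ be its
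component in $K$. We compactify $S^2\setminus Y$ by a circle $\mathcal C$. If
$Y\neq\{p\}$, it is the circle of prime ends, and if $Y=\{p\}$, it is the circle of
directions at $p$. The map $g$ extends to $\mathcal C$ and has no fixed point
there. This follows from Theorem~\ref{thm:irr} in the first case and from
Lemma~\ref{lem:local} in the second.

Glue a disc with centre $o$ along $\mathcal C$, and extend the map radially. We
obtain an orientation-preserving homeomorphism $\varphi$ of a sphere, with finitely
many fixed points. The index of $o$ is $1$. The index of $\infty$ is at least $2$,
by part 3 of Lemma~\ref{lem:esc} and the Lefschetz formula for $g$ on $S^2$. By the
same formula for $\varphi$, there is a further fixed point $q\in\R^2\setminus Y$.

In the annulus obtained by removing $o$ and $q$, the fixed point $\infty$ has an
integer rotation number. The circle $\mathcal C$ is essential in this annulus, and
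its points have a non-integer rotation number. By Lemma~\ref{lem:esc}, points that
escape in both directions of time accumulate on $\partial Y$. Hence they accumulate
at some point $z_1\in\mathcal C$. So $z_1$ and $z_2=\infty$ satisfy the hypotheses
of Theorem~\ref{thm:LT}, and $\varphi$ has an ergodic measure of positive entropy.

The glued closed disc is a union of invariant circles and a fixed point, so it has
zero entropy. The measure therefore lives on $\R^2\setminus Y$ and is
$g$-invariant. By recurrence it is supported on $K$. This proves (a).

Finally, suppose that (d) fails. By the Brouwer--Franks lemma, all nonwandering
points of $g$ are fixed. They are finite in number, so every bounded orbit of $g$
converges to one of them in each direction of time. A fixed point without positive
eigenvalues has index $1$. So all fixed points have positive eigenvalues, and they
are saddles by Lemma~\ref{lem:local}. By S2, each point of $K\setminus\Fix(g)$ lies
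on a stable and on an unstable branch. Hence $K$ is countable, by
Lemma~\ref{lem:ushiki}. \qed

\section{A reversible family in every degree}
\label{sec:ex}

Let $P$ be a real polynomial of degree at least two, and put
\[
F(x,y)=(-y+P(x),x),\qquad S(x,y)=(y,x).
\]
The map $F$ is of H\'enon type and is reversed by $S$. An orbit is called
symmetric if it is $S$-invariant.

\begin{theorem}\label{thm:family}
Let $u=P/2$. Suppose that there are $x_1<x_2$ with
\begin{equation}\label{eq:sign}
u(u(x_1))>x_1,\qquad u(u(x_2))<x_2 .
\end{equation}
Then $h(F)>0$, and for some $a$ the map $F^{an}$ has at least $2^n$ fixed points
with symmetric orbits, for all $n\geq1$. If there are no such $x_1,x_2$, then
$h(F)=0$ and all periodic points have period one or two.
\end{theorem}
\textbf{Proof:} We have
\[
F^2(x,y)-(x,y)=2\big(u(2u(x)-y)-x,\ u(x)-y\big).
\]
The first component differs from $2(u(u(x))-x)$ by a polynomial multiple of the
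second. So the fixed points of $F^2$ are the points $(x,u(x))$ with $u(u(x))=x$.
The index of such a point is the local degree of
$(x,y)\mapsto(u(u(x))-x,\,u(x)-y)$. It is positive exactly when $u\circ u-\Id$
changes sign from plus to minus at $x$. Thus (\ref{eq:sign}) is equivalent to
condition (d) of Theorem~\ref{thm:ent}.

All these fixed points lie on the curve $y=u(x)$. This is the axis of the
reflection $SF(x,y)=(x,P(x)-y)$, which reverses $F$. A point $z$ of this curve
satisfies $S(z)=F(z)$, so its orbit is symmetric. It remains to apply
Theorems~\ref{thm:sym} and~\ref{thm:ent}. \qed

For $P(x)=\mu-x^2$ we have
\[
8\,(u(u(x))-x)=-(x^2+2x-\mu)\big((x-1)^2+3-\mu\big),
\]
so (\ref{eq:sign}) holds exactly for $\mu>-1$. This recovers the known threshold
for the quadratic map \cite{D2}.

\section{How to decide chaos in a finite computation}
\label{sec:alg}

\begin{theorem}
Fix the degrees of the factors (\ref{eq:henon}). Among the coefficient vectors
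with $\prod\delta_j=\pm1$, those with $h(f)>0$ form an open semialgebraic set. At
each of its boundary points, $f^2$ has a multiple complex fixed point. If the
coefficients are real algebraic numbers, a finite algorithm decides whether
$h(f)>0$.
\end{theorem}
\textbf{Proof:} Write $f^2-\Id=(v_1,v_2)$. The index of a fixed point is
determined by the Cauchy index of $v_2/v_1$ along any sufficiently small circle
around it. The degrees are bounded, so by Sturm's theorem condition (d) is a
first-order formula in the coefficients. The Tarski--Seidenberg theorem gives
both semialgebraicity and the algorithm.

Under a small perturbation, a fixed point of positive index splits into fixed
points whose indices have a positive sum. So the set is open. If all complex fixed
points of $f^2$ are simple, then the real ones and their indices are locally
constant, and the map is not on the boundary. \qed

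\begin{rem}
For the family of Section~\ref{sec:ex}, the same computation decides whether there
are infinitely many symmetric periodic orbits. For a general reversible $f$,
Theorem~\ref{thm:sym} shows that a single orbit certifies this property whenever it
holds on a symmetry line, but we have no bound on the period of that orbit. Our
arguments are two-dimensional, and we make no claim for the four-dimensional maps
of \cite{WZ}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} S. Addas-Zanata, X.-C. Liu, \emph{On stable and unstable behaviours
of certain rotation segments}, arXiv:1903.08703.

\bibitem{CPT} S. Crovisier, E. Pujals, C. Tresser, \emph{Mildly dissipative
diffeomorphisms of the disk with zero entropy}, Acta Math. 232 (2024).

\bibitem{D1} R. Devaney, \emph{Reversible diffeomorphisms and flows}, Trans. Amer.
Math. Soc. 218 (1976), 89--113.

\bibitem{D2} R. Devaney, \emph{Homoclinic bifurcations and the area-conserving
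H\'enon mapping}, J. Differential Equations 51 (1984), 254--266.

\bibitem{DV} R. DeVogelaere, \emph{On the structure of symmetric periodic
solutions of conservative systems, with applications}, in: Contributions to the
Theory of Nonlinear Oscillations IV, Princeton, 1958.

\bibitem{DRR} F. Dumortier, P. Rodrigues, R. Roussarie, \emph{Germs of
Diffeomorphisms in the Plane}, Lecture Notes in Math. 902, Springer, 1981.

\bibitem{Fr} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff
theorem}, Ann. of Math. 128 (1988), 139--151.

\bibitem{FM} S. Friedland, J. Milnor, \emph{Dynamical properties of plane
polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{Ha} M. Hakim, \emph{Analytic transformations of $(\C^p,0)$ tangent to the
identity}, Duke Math. J. 92 (1998), 403--428.

\bibitem{Kang} J. Kang, \emph{On reversible maps and symmetric periodic points},
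Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{KY} J. Kennedy, J. Yorke, \emph{Topological horseshoes}, Trans. Amer.
Math. Soc. 353 (2001), 2513--2530.

\bibitem{LS} P. Le Calvez, M. Sambarino, \emph{Homoclinic orbits for area
preserving diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 42 (2022).

\bibitem{LT} P. Le Calvez, F. Tal, \emph{Topological horseshoes for surface
homeomorphisms}, Duke Math. J. 171 (2022); arXiv:1803.04557.

\bibitem{Ma} J. Mather, \emph{Invariant subsets for area preserving homeomorphisms
of surfaces}, in: Mathematical Analysis and Applications, Part B, Academic Press,
1981, 531--562.

\bibitem{O} F. Oliveira, \emph{Positive topological entropy for the standard map},
arXiv:2404.02209.

\bibitem{OC} F. Oliveira, G. Contreras, \emph{No elliptic points from fixed prime
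ends}, arXiv:2205.14768.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{Si} C. Sim\'o, \emph{Stability of degenerate fixed points of analytic area
preserving mappings}, Ast\'erisque 98--99 (1982), 184--194.

\bibitem{U} S. Ushiki, \emph{Sur les liaisons-cols des syst\`emes dynamiques
analytiques}, C. R. Acad. Sci. Paris 291 (1980), 447--449.

\bibitem{WZ} D. Wilczak, P. Zgliczy\'nski, \emph{Topological method for symmetric
periodic orbits for maps with a reversing symmetry}, arXiv:math/0401145.

\end{thebibliography}
\end{document}
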